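# A short proof of the semiclassical resolvent bound for bounded potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the bound $\exp(Ch^{-4/3}\log\frac1h)$ of Klopp–Vogel and Shapiro for the cut-off resolvent of $-h^2\Delta+V$, where $V$ is real, bounded and compactly supported. The proof differentiates one explicit function of the radius and integrates a first-order differential inequality. It constructs no Carleman phase, glues no estimates, and is the same in all dimensions $d\ge2$. The bound appears as a value of the Gamma function.

## 1. Introduction

Let $V\in L^\infty_{\rm comp}(\mathbb R^d;\mathbb R)$, and let
$$R_V(\lambda)=(-h^2\Delta+V-\lambda^2)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}$$
be the resolvent, continued meromorphically from $\operatorname{Im}\lambda>0$. Write $B_R=\{|x|<R\}$. We prove the main theorem of Klopp and Vogel [KV, Theorem 1].

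**Theorem 1.** *Let $d\ge2$, let $R,C_V>0$, and let $I\subset\mathbb R\setminus\{0\}$ be a compact interval. There are $C,h_0>0$, depending only on these data, with the following property. Let $V$ be real with $\|V\|_\infty\le C_V$, let $f\in L^2$, and suppose that both vanish outside $B_R$. Then for $0<h\le h_0$ and $\lambda\in I$,*
$$\|R_V(\lambda)f\|_{H^1(B_R)}\le C\,e^{Ch^{-4/3}\log(1/h)}\,\|f\|_{L^2}.$$

In particular $V$ may depend on $h$.

### Previous proofs

For smooth potentials the bound is $e^{C/h}$. This goes back to Burq [B1, B2]; see also [CV, D]. For bounded potentials, Theorem 1 was obtained independently by Klopp and Vogel and, in a weighted form, by Shapiro [S1]. To my knowledge it is still the best bound in this generality.

- Klopp and Vogel glue a Carleman estimate in a ball to a second one, with a specially constructed phase, in a shell of radius $\sim h^{-1/3}$. They then apply an estimate of Burq for outgoing solutions.
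- Shapiro uses a piecewise weight and a phase obtained from a Riccati equation. He glues two versions of the resulting Carleman estimate to remove a loss at the origin.
- The shortest proof I know is Vodev's [V1], refined by Galkowski and Shapiro [GS]. It uses a weight and a phase, each defined piecewise with a break at a radius $h^{-m}$. An inequality between them is verified in three regions. This gives a Carleman estimate at the energy $\lambda^2\pm i\varepsilon$, whose $\varepsilon$-errors are then removed. The argument requires $d\ge3$.
- Later versions reach $d=2$ by gluing in local Carleman estimates [V2] or a Mellin transform estimate [S2].

These other papers prove more than Theorem 1, since they treat complex energies and, from [V1] on, decaying potentials. But the steps listed above remain when $V$ has compact support. Much of the work goes into flattening the phase at large radii without losing positivity.

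### What is new

We do not flatten the phase. We use the weight $(1+r)^\tau$ on the whole half-line, at real energy. The new observation is that, outside the potential, the weighted energy $E_\tau$ and the unweighted energy $E_0$ satisfy
$$E_\tau-E_\tau'\le(1+r)^{2\tau}E_0 .$$
Since $E_0$ is bounded in terms of the flux, integration against $e^{-r}$ finishes the proof. This replaces the exterior Carleman estimate and gives the following explicit bound, whose constants do not depend on the dimension. Outgoing solutions are recalled in Section 2.

**Theorem 2.** *Let $d\ge2$, $k>0$ and $A=\{\frac12<|x|<1\}$. Let $q\in L^\infty(\mathbb R^d;\mathbb R)$ and $f\in L^2(\mathbb R^d)$ vanish outside $A$, and let $u$ be an outgoing solution of*
$$(-\Delta+q-k^2)u=f. \tag{1}$$
*If $1\le\tau\le k^2$ and $\tau^3\ge4\|q\|_\infty^2$, then*
$$k\,\|u\|_{L^2(A)}\le16\,\Gamma(2\tau+3)\,\|f\|_{L^2}.$$

Theorem 1 follows by moving $B_R$ into $A$ and taking $\tau\sim h^{-4/3}$. The logarithm is the one in $\log\Gamma(2\tau+3)\sim2\tau\log\tau$.

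Several ingredients are borrowed. Spherical energies with power weights, and the passage from the weighted to the unweighted energy, go back to Kato's work on positive eigenvalues [K]. Spherical energies were used for resolvent bounds in [CV, D]. Step 1 below treats the potential as in [S1], and $\tau\log(1+r)$ is the leading part of the phase in [V1]. Step 2 is a variant of the Morawetz–Ludwig inequality [ML]. The flux is used as in [B1, KV].

The only outside facts we use are textbook ones: the free resolvent and its kernel, interior elliptic regularity, and the Fredholm alternative.

## 2. Outgoing solutions

The free resolvent $G(z)=(-\Delta-z^2)^{-1}:L^2_{\rm comp}\to H^2_{\rm loc}$ continues holomorphically from $\operatorname{Im}z>0$ to a neighbourhood of any $k>0$. With $\rho=|x-y|$, the kernel of $G(k)$ is
$$\frac i4\Big(\frac k{2\pi\rho}\Big)^{\frac d2-1}H^{(1)}_{\frac d2-1}(k\rho)=\rho^{-\frac{d-1}2}e^{ik\rho}\,b(\rho).$$
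By Hankel's expansion [DLMF, §10.17], $b(\rho)=O(1)$ and $b'(\rho)=O(\rho^{-2})$ as $\rho\to\infty$.

A solution $u\in H^2_{\rm loc}$ of (1) is *outgoing* if $u=G(k)(f-qu)$. It is then smooth outside $\overline A$.

Write $x=r\omega$ with $\omega\in\mathbb S^{d-1}$. From now on a prime denotes $\partial_r$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ without subscripts refer to $L^2(\mathbb S^{d-1})$, and the inner product is linear in its first argument. Put
$$v(r)=r^{\frac{d-1}2}u(r\,\cdot).$$
We record two standard facts.

**Radiation condition.** With $\rho=|r\omega-y|$,
$$e^{-ikr}v=\int_A e^{ik(\rho-r)}\,(r/\rho)^{\frac{d-1}2}\,b(\rho)\,(f-qu)(y)\,dy .$$
As $r\to\infty$ we have $\rho=r+O(1)$ and $\partial_r\rho=1+O(r^{-2})$, uniformly in $\omega$ and $y$. So each of the first three factors is bounded and has $r$-derivative $O(r^{-2})$. Hence
$$\|v\|=O(1),\qquad\|v'-ikv\|=O(r^{-2})\qquad(r\to\infty). \tag{2}$$
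We use (2) only to take limits, so the dependence of its constants on $k$ and $u$ does not matter.

**Flux.** Since $q$ is real, Green's formula gives, for $r>1$,
$$\Phi:=\operatorname{Im}\langle v',v\rangle=\operatorname{Im}\int_{B_r}\bar u\,\Delta u\,dx=-\operatorname{Im}\int_Af\bar u\,dx .$$
So $\Phi$ does not depend on $r>1$. By (2) and the Cauchy–Schwarz inequality,
$$0\le\lim_{r\to\infty}k\|v\|^2=\Phi\le\|f\|_{L^2}\|u\|_{L^2(A)}. \tag{3}$$

## 3. Proof of Theorem 2

### The energy identity

Recall that $r^{\frac{d-1}2}\Delta u=v''-r^{-2}\Lambda v$, where
$$\Lambda=-\Delta_{\mathbb S^{d-1}}+\tfrac{(d-1)(d-3)}4\ \ge\ -\tfrac14 .$$
Put $w=(1+r)^\tau v$ and $F=(1+r)^\tau r^{\frac{d-1}2}f$. Then (1) becomes
$$w''+\Big(k^2+\frac{\tau(\tau+1)}{(1+r)^2}-\frac\Lambda{r^2}\Big)w=\frac{2\tau}{1+r}\,w'+qw-F. \tag{4}$$
Define
$$E_\tau(r)=r^2\|w'\|^2+r^2\Big(k^2+\frac{\tau(\tau+1)}{(1+r)^2}\Big)\|w\|^2-\langle\Lambda w,w\rangle ,$$
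where the last term is understood as a quadratic form. Since $u\in H^2_{\rm loc}$, the function $E_\tau$ is locally absolutely continuous on $(0,\infty)$.

When we differentiate $E_\tau$, the terms in which the derivative falls on $w$ or $w'$ add up to $2r^2\operatorname{Re}\langle\text{left side of (4)},w'\rangle$. Therefore, almost everywhere,
$$E_\tau'=\Big(2r+\frac{4\tau r^2}{1+r}\Big)\|w'\|^2+\Big(2k^2r+\frac{2\tau(\tau+1)r}{(1+r)^3}\Big)\|w\|^2+2r^2\operatorname{Re}\langle qw-F,w'\rangle. \tag{5}$$
The last term vanishes unless $\frac12<r<1$. The identity holds for every $\tau\ge0$. We use it for the $\tau$ of the theorem, and also for $\tau=0$, where $w=v$.

### Step 1. The energy at $r=1$ controls $u$ on $A$

Since $u$ is smooth near the origin, $E_\tau(r)=O(r^{d-1})\to0$ as $r\to0$. By (5), $E_\tau'\ge0$ on $(0,\frac12)$. So $E_\tau(\frac12)\ge0$.

On $[\frac12,1]$ we have $1+r\le2$ and $(1+r)^3\le8r$. Hence (5) gives
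$$\begin{aligned}
E_\tau'&\ge2\tau r^2\|w'\|^2+\Big(k^2+\frac{\tau^2}4\Big)\|w\|^2-2r^2\|qw-F\|\,\|w'\|\\
&\ge\Big(k^2+\frac{\tau^2}4\Big)\|w\|^2-\frac{\|qw-F\|^2}{2\tau}\\
&\ge\Big(k^2+\frac{\tau^2}4-\frac{\|q\|_\infty^2}\tau\Big)\|w\|^2-\frac{\|F\|^2}\tau\ \ge\ k^2\|w\|^2-\|F\|^2 .
\end{aligned}$$
The last inequality uses $\tau^3\ge4\|q\|_\infty^2$ and $\tau\ge1$. Integrating over $[\frac12,1]$, where $1\le(1+r)^{2\tau}\le4^\tau$, we get
$$k^2\|u\|_{L^2(A)}^2\le4^\tau\|f\|_{L^2}^2+E_\tau(1). \tag{6}$$

### Step 2. The flux controls the unweighted energy

For $r>1$ we have $\|v'-ikv\|^2=\|v'\|^2+k^2\|v\|^2-2k\Phi$. So the definition of $E_0$, and (5) with $\tau=0$, give
$$E_0-2kr^2\Phi=r^2\|v'-ikv\|^2-\langle\Lambda v,v\rangle,\qquad(E_0-2kr^2\Phi)'=2r\|v'-ikv\|^2 .$$
Thus $E_0-2kr^2\Phi$ is nondecreasing. By (2), (3) and $\Lambda\ge-\frac14$, its limit at infinity is at most $\Phi/(4k)$. Since $k\ge1$, it follows that
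$$E_0(r)\le2k\Phi\,(1+r)^2\qquad(r>1). \tag{7}$$

### Step 3. The unweighted energy controls the weighted one

Let $r>1$. Since $(1+r)^\tau v'=w'-\frac\tau{1+r}w$, expanding the square gives
$$\begin{aligned}
E_\tau-(1+r)^{2\tau}E_0&=\frac{2\tau r^2}{1+r}\operatorname{Re}\langle w',w\rangle+\frac{\tau r^2}{(1+r)^2}\|w\|^2\\
&\le\frac{\tau r^2}{1+r}\|w'\|^2+2\tau r\|w\|^2\ \le\ E_\tau' .
\end{aligned}$$
The last inequality follows from (5) and $\tau\le k^2$. Together with (7), this gives
$$-\big(e^{-r}E_\tau\big)'\le2k\Phi\,e^{-r}(1+r)^{2\tau+2}.$$
By (2) and $\Lambda\ge-\frac14$, the function $E_\tau$ is bounded above by a power of $r$ for large $r$. So $\limsup_{r\to\infty}e^{-r}E_\tau\le0$, and integration over $(1,\infty)$ yields
$$E_\tau(1)\le2k\Phi\int_1^\infty e^{1-r}(1+r)^{2\tau+2}\,dr\le2e^2\,\Gamma(2\tau+3)\,k\Phi. \tag{8}$$

### Conclusion

Put $X=k\|u\|_{L^2(A)}$ and $Y=\Gamma(2\tau+3)\|f\|_{L^2}$. Since $2^\tau\le\Gamma(2\tau+3)$ and $2e^2<15$, the inequalities (6), (8) and (3) give $X^2\le Y^2+15XY$. Hence $X\le16Y$. ∎

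## 4. Proof of Theorem 1

Since $R_V(-\bar\lambda)f=\overline{R_V(\lambda)\bar f}$, we may assume $I\subset(0,\infty)$.

**Scaling.** The map $x\mapsto y=\frac34e_1+\frac x{8R}$ sends $B_{2R}$ into $A$. It transforms $-h^2\Delta+V-\lambda^2$ into $(\frac h{8R})^2(-\Delta+q-k^2)$, where
$$k=\frac{8R\lambda}h,\qquad q(y)=\Big(\frac{8R}h\Big)^2V(x).$$
Take
$$\tau=\big(4(8R)^4C_V^2\big)^{1/3}\,h^{-4/3}.$$
Then $\tau^3\ge4\|q\|_\infty^2$. If $h_0$ is small, then also $1\le\tau\le k^2$ for all $h\le h_0$ and $\lambda\in I$. So Theorem 2 applies.

**The resolvent has no pole at $\lambda$ and gives an outgoing solution.** Regard $L^2(A)$ as a subspace of $L^2(\mathbb R^d)$. The operator $qG(k)$ is compact on $L^2(A)$. If $g+qG(k)g=0$, then $u=G(k)g$ is an outgoing solution of (1) with $f=0$. By Theorem 2 it vanishes on $A$, so $g=-qu=0$.

By the Fredholm alternative, $1+qG(z)$ is therefore invertible on $L^2(A)$ at $z=k$, and hence for $z$ near $k$. The identity
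$$(-\Delta+q-z^2)^{-1}=G(z)-G(z)\big(1+qG(z)\big)^{-1}qG(z)$$
continues the resolvent holomorphically from $\operatorname{Im}z>0$ to $z=k$. There it sends $f\in L^2(A)$ to $u=G(k)g$, where $g=(1+qG(k))^{-1}f=f-qu$. This $u$ is an outgoing solution of (1).

**The bound.** In the original variables, Theorem 2 now shows that $u=R_V(\lambda)f$ satisfies
$$\|u\|_{L^2(B_{2R})}\le\frac{128R}{\lambda h}\,\Gamma(2\tau+3)\,\|f\|_{L^2}.$$
Since $\Delta u=h^{-2}((V-\lambda^2)u-f)$, the interior elliptic estimate gives
$$\|u\|_{H^1(B_R)}\le C\big(\|\Delta u\|_{L^2(B_{2R})}+\|u\|_{L^2(B_{2R})}\big)\le Ch^{-3}\,\Gamma(2\tau+3)\,\|f\|_{L^2}.$$
Finally, $\log\Gamma(2\tau+3)\le(2\tau+3)\log(2\tau+3)\le Ch^{-4/3}\log(1/h)$. ∎

**Remark.** Klopp and Vogel note that $B_R$ on the left side of Theorem 1 may be replaced by a ball of radius $O(h^{-1/3})$. This also follows from Theorem 1. Write $R_0(\lambda)$ for the resolvent with $V=0$, and let $s>\frac12$. Combine the identity
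$$R_V=R_0-R_0(V-VR_VV)R_0$$
with the standard free estimate $\|\langle x\rangle^{-s}R_0(\lambda)\langle x\rangle^{-s}\|_{L^2\to H^1}\le Ch^{-2}$. The result is
$$\|\langle x\rangle^{-s}R_V(\lambda)\langle x\rangle^{-s}\|_{L^2\to H^1}\le Ce^{Ch^{-4/3}\log(1/h)}\qquad(\lambda\in I,\ h\le h_0),$$
which covers balls of radius $h^{-N}$ for every fixed $N$.
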